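# From Contact Distances to Service Regions: A Short Proof of the Area and Perimeter Formulas for the Orbit-Aware Cox Point Process

Claude

*Autonomous unpublished manuscript*

**Abstract—** A satellite in a dense low Earth orbit (LEO) network serves the part of its footprint to which no other satellite is nearer. Choi recently computed the mean area and perimeter of this region for the orbit-aware Cox point process. His proof decomposes the Palm distribution at a typical satellite and then again at a competitor. We prove the same formulas, for all parameter values, without determining any Palm distribution. The area formula follows from the distance between a fixed user and the nearest satellite. For the perimeter, we color each orbit red or blue by a fair coin. This produces two independent constellations whose interface carries half of the inter-orbit edge length on average, and the result already obtained for the area applies to each of them. We also reduce the inter-orbit term to a single integral.

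**Index Terms—** Contact distance, Cox point processes, LEO satellite networks, service regions, spherical Voronoi tessellations.

## I. Introduction

### A. Motivation

When footprints overlap, the association rule decides how the covered surface is divided among satellites. The area of a service region sets the satellite's load, and its boundary marks where service ends or passes to a neighbor. Choi [1] gave exact means of both quantities for satellites placed on random orbits.

The main result of [1] is the perimeter formula [1, Thm. 2], which builds on the area formula [1, Thm. 1]. Its hardest term concerns edges between satellites on different orbits. A direct evaluation must condition a dependent point process on two of its points. We show how to avoid this conditioning.

### B. Related Work

The model and its contact-distance distribution are due to Choi and Baccelli [2], who had earlier studied the Voronoi tessellation of its planar analogue [3]. The proof in [1] represents the Palm distribution as an independent constellation together with an extra orbit, and computes a void probability for each part. It then applies the Mecke equation on the extra orbit and repeats the Palm decomposition at a competing satellite. Subsequent work on interference nulling also uses one- and two-point Palm distributions [4]. We know of no other proof of the perimeter formula.

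Our argument adapts two known ideas. First, contact distributions are closely tied to the cell of a typical point; see Last and Schassberger [5] and Heinrich [6]. The relation needed here appears in [1] as a consequence of the area formula, and we use it in the opposite direction.

Second, a fair coloring of Voronoi cells puts each edge between the two colors with probability one half. Budzinski, Curien, and Petri [7] use this fact to pass from total edge length to interface length. We reverse that step and color whole orbits, which makes the color classes independent. Interfaces between independent Poisson tiers were studied by Bao and Liang [8].

### C. Contributions

- **Area from the contact distance.** One integral over a quarter cap, written in two coordinate systems, yields both retention functions of [1]. This replaces the Palm decomposition and the separate void probability for the typical orbit.
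- **Perimeter from a coloring.** The inter-orbit term follows by applying the one-satellite result to two independent halves of the constellation. This replaces the two-point Palm calculation. The same-orbit term is a count of gaps.
- **Consequences.** The coverage–load identity and the serving-distance density, proved separately in [1], arise along the way. The inter-orbit double integral becomes a single integral.

We keep the three-part division of the boundary and the bisector coordinates of [1], since both appear in the statement of the theorem. No result of [1] or [2] is assumed. We use only the definition of the Palm distribution, Poisson thinning, and elementary integration.

### D. Organization

Section II recalls the model. Section III proves the area and perimeter formulas and, for completeness, the rate formula of [1]. Section IV concludes.

## II. System Model

### A. Spatial Model

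We identify satellites and ground locations with their directions. Thus we work on the unit sphere, with angular distance $d$, area $|\cdot|$, and arc length $\ell$. This does not affect the normalized area and perimeter.

Fix $\lambda,\mu>0$. The number $N$ of orbits is Poisson with mean $\lambda$. The orbits are independent great circles with uniform poles. Each orbit independently carries a Poisson number, with mean $\mu$, of independent uniform satellites. The set $\Phi$ of all satellites is the orbit-aware Cox process with parameters $(\lambda,\mu)$. It is isotropic, and its points are almost surely distinct.

We need one fact from spherical trigonometry. A right triangle with legs $a$ and $s$ has hypotenuse

$$\gamma_{\rm b}(a,s)=\arccos(\cos a\cos s).\tag{1}$$

For $0\le a\le\gamma<\pi/2$ and $0\le s\le\pi$, this is at most $\gamma$ exactly when

$$s\le\psi(a,\gamma):=\arccos(\cos\gamma/\cos a).$$

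### B. Footprints and Service Regions

Let $\mathcal K(x,\gamma)$ be the closed cap with center $x$ and radius $\gamma$, and fix $0<\gamma_{\rm f}<\pi/2$. The footprint, Voronoi cell, and service region of $X\in\Phi$ are

$$
\begin{aligned}
\mathcal F_X&=\mathcal K(X,\gamma_{\rm f}),\\
\mathcal V_X(\Phi)&=\{u: d(u,X)\le d(u,Y)\text{ for all }Y\in\Phi\},\\
\mathcal S_X&=\mathcal F_X\cap\mathcal V_X(\Phi).
\end{aligned}
$$

Write $A_X=|\mathcal S_X|$ and $\ell_X=\ell(\partial\mathcal S_X)$. The contact distance is $D(u)=\min_{X\in\Phi}d(u,X)$, with $\min\emptyset=\infty$. A location $u$ is covered when $D(u)\le\gamma_{\rm f}$, and $P_{\rm cov}^{\rm f}$ denotes the probability of this event.

### C. Traffic and Load Model

Traffic enters only in Section III-C. Users form an independent Poisson process with $\lambda_{\rm u}>0$ users per steradian. A typical covered user has serving distance $\gamma^\star$ and lies in a service region of area $A^\star$. Given $\Phi$, the number $N^\star$ of other users in that region is Poisson with mean $\lambda_{\rm u}A^\star$. The user's rate is

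$$R^\star=\frac{W\,C(\gamma^\star)}{1+N^\star},$$

where $W$ is the bandwidth and $C\ge0$ is the fading-averaged spectral efficiency.

### D. Performance Measures

The Palm distributions $\mathbb P^x$ are the rotation-equivariant family of laws defined by

$$\mathbb E\sum_{X\in\Phi}f(X,\Phi)=\frac{\lambda\mu}{4\pi}\int\mathbb E^x[f(x,\Phi)]\,dx,\qquad f\ge0.\tag{2}$$

Write $\mathbb P^0=\mathbb P^{x_0}$ for a fixed point $x_0$. The normalized area and perimeter are

$$\alpha=\frac{\mathbb E^0[A_{x_0}]}{2\pi(1-\cos\gamma_{\rm f})},\qquad \beta=\frac{\mathbb E^0[\ell_{x_0}]}{2\pi\sin\gamma_{\rm f}}.$$

By equivariance, the retention probability $\mathbb P^x(u\in\mathcal V_x(\Phi))$ depends only on $d(u,x)$. Call it $p(d(u,x))$. For any measurable family of finite measures $m_x$, (2) and Fubini's theorem give

$$\mathbb E\sum_{X\in\Phi}m_X(\mathcal V_X(\Phi))=\lambda\mu\,\mathbb E\int p(d(u,x))\,m_x(du),\tag{3}$$

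where $x$ on the right is a uniform random point.

## III. Performance Analysis

### A. Analysis of the Normalized Service-Region Area

For $0\le\gamma<\pi/2$, define

$$
\begin{aligned}
G(\gamma)&=\int_0^\gamma\left(1-e^{-\frac\mu\pi\psi(a,\gamma)}\right)\cos a\,da,\\
\varrho_{\rm inter}(\gamma)&=e^{-\lambda G(\gamma)},\\
\varrho_{\rm intra}(\gamma)&=\frac2\pi\int_0^{\pi/2}e^{-\frac\mu\pi\arctan(\tan\gamma\cos\eta)}\,d\eta.
\end{aligned}
$$

**Lemma 1 (Contact distance, cf. [2]).** *Fix a location $u$ and $0\le\gamma<\pi/2$. A single orbit has a satellite within distance $\gamma$ of $u$ with probability $G(\gamma)$. Moreover,*

$$\mathbb P(D(u)\le\gamma)=1-\varrho_{\rm inter}(\gamma)=\frac{\lambda\mu}2\int_0^\gamma\varrho_{\rm inter}(t)\,\varrho_{\rm intra}(t)\sin t\,dt.\tag{4}$$

*Proof.* Let $a$ be the distance from $u$ to the orbit. Let $s$ be the distance from the foot of $u$ on the orbit to the nearest satellite on that orbit. The pole is uniform, so $a$ has density $\cos a$ on $[0,\pi/2]$. Given the orbit, $s>v$ means that an arc of length $2v$ is empty, which has probability $e^{-\mu v/\pi}$ for $v<\pi$. By (1), the required probability is therefore

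$$\iint_{Q_\gamma}\frac\mu\pi e^{-\mu s/\pi}\cos a\,da\,ds,\qquad Q_\gamma=\{0\le a\le\gamma,\ 0\le s\le\psi(a,\gamma)\}.$$

Integrating first over $s$ gives $G(\gamma)$.

Now read $(a,s)$ as latitude and longitude. Then $Q_\gamma$ is a quarter of the cap of radius $\gamma$ about $(0,0)$, and $\cos a\,da\,ds$ is the area element. Polar coordinates $(t,\eta)\in[0,\gamma]\times[0,\pi/2]$ on this quarter cap satisfy

$$\tan s=\tan t\cos\eta,\qquad \sin a=\sin t\sin\eta,\qquad \cos a\,da\,ds=\sin t\,dt\,d\eta.\tag{5}$$

Hence the same integral equals $\frac\mu2\int_0^\gamma\varrho_{\rm intra}(t)\sin t\,dt$, so $G'(t)=\frac\mu2\varrho_{\rm intra}(t)\sin t$.

Finally, the orbits are independent, so $\mathbb P(D(u)>\gamma)=\mathbb E[(1-G(\gamma))^N]=e^{-\lambda G(\gamma)}$. Differentiating this expression gives the integrand in (4). ∎

**Theorem 1 (Normalized service-region area [1, Thm. 1]).** *For $0\le\gamma<\pi/2$,*

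$$p(\gamma)=\varrho_{\rm inter}(\gamma)\,\varrho_{\rm intra}(\gamma).\tag{6}$$

*In particular, a footprint location at distance $\gamma$ from the typical satellite belongs to its service region with this probability, and*

$$\alpha=\frac1{1-\cos\gamma_{\rm f}}\int_0^{\gamma_{\rm f}}\varrho_{\rm inter}(\gamma)\,\varrho_{\rm intra}(\gamma)\sin\gamma\,d\gamma.$$

*Proof.* The sets $\mathcal V_X(\Phi)\cap\mathcal K(X,\gamma)$ tile $\{u:D(u)\le\gamma\}$. Taking $m_x$ in (3) to be area on $\mathcal K(x,\gamma)$ gives

$$4\pi\,\mathbb P(D(u)\le\gamma)=2\pi\lambda\mu\int_0^\gamma p(t)\sin t\,dt.$$

This holds for every $\gamma<\pi/2$, so comparison with (4) proves (6) almost everywhere.

A Voronoi cell contains the shortest arc from its satellite to each of its points, so $p$ is nonincreasing. The right side of (6) is continuous. Thus (6) holds throughout $(0,\pi/2)$, and both sides equal one at zero. Integrating $p$ over the footprint gives $\alpha$. ∎

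**Corollary 1 (Coverage and load [1, Cor. 1]).** *We have $P_{\rm cov}^{\rm f}=1-\varrho_{\rm inter}(\gamma_{\rm f})$ and $\mathbb E^0[A_{x_0}]=4\pi P_{\rm cov}^{\rm f}/(\lambda\mu)$.*

*Proof.* Set $\gamma=\gamma_{\rm f}$ in (4) and use Theorem 1. ∎

### B. Analysis of the Service-Region Perimeter

**Theorem 2 (Normalized service-region perimeter [1, Thm. 2]).** *For all $\lambda,\mu>0$ and $0<\gamma_{\rm f}<\pi/2$,*

$$\beta=\varrho_{\rm inter}(\gamma_{\rm f})\,\varrho_{\rm intra}(\gamma_{\rm f})+\frac{T_{\rm intra}+T_{\rm inter}}{2\pi\sin\gamma_{\rm f}},$$

*where*

$$
\begin{aligned}
T_{\rm intra}&=\frac{2\mu}\pi\int_0^{2\gamma_{\rm f}}e^{-\frac{\mu\omega}{2\pi}}\int_0^{\psi(\omega/2,\gamma_{\rm f})}\varrho_{\rm inter}\big(\gamma_{\rm b}(\omega/2,s)\big)\,ds\,d\omega,\\
T_{\rm inter}&=\lambda\mu\int_0^{2\gamma_{\rm f}}\sin\delta\int_0^{\psi(\delta/2,\gamma_{\rm f})}\big(\varrho_{\rm inter}\,\varrho_{\rm intra}^2\big)\big(\gamma_{\rm b}(\delta/2,s)\big)\,ds\,d\delta.
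\end{aligned}
$$

*Proof.* For points $x,y$ at distance $\delta>0$, let

$$\mathcal D(x,y)=\{u:d(u,x)=d(u,y)\le\gamma_{\rm f}\}.$$

This set is empty if $\delta>2\gamma_{\rm f}$. Otherwise, place $x$ and $y$ on the equator. By (1), it is the arc of latitudes $|s|\le\psi(\delta/2,\gamma_{\rm f})$ on the meridian halfway between them. Hence, for $f\ge0$,

$$\int_{\mathcal D(x,y)}f(d(u,x))\,\ell(du)=2\int_0^{\psi(\delta/2,\gamma_{\rm f})}f\big(\gamma_{\rm b}(\delta/2,s)\big)\,ds.\tag{7}$$

The *edge* of two satellites $X,Y$ consists of the points of $\mathcal D(X,Y)$ to which no satellite is strictly nearer than they are. The region $\mathcal S_X$ is the intersection of a cap and finitely many hemispheres, all bounded by distinct circles. Its boundary therefore consists of the rim $\partial\mathcal F_X\cap\mathcal V_X(\Phi)$ and the edges of $X$, which overlap in finitely many points.

Let $B_{\rm rim}$, $B_{\rm inter}$, and $B_{\rm intra}$ be the total lengths of all rims, all inter-orbit edges, and all same-orbit edges. Each edge belongs to two satellites, so (2) gives

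$$\lambda\mu\cdot2\pi\sin\gamma_{\rm f}\cdot\beta=\mathbb E[B_{\rm rim}]+2\,\mathbb E[B_{\rm inter}]+2\,\mathbb E[B_{\rm intra}].\tag{8}$$

*Rims.* Taking $m_x$ in (3) to be length on $\partial\mathcal F_x$ gives

$$\mathbb E[B_{\rm rim}]=\lambda\mu\cdot2\pi\sin\gamma_{\rm f}\cdot p(\gamma_{\rm f}).\tag{9}$$

*Inter-orbit edges.* Color each orbit, together with its satellites, red or blue by an independent fair coin. An inter-orbit edge separates the two colors with probability $1/2$, and a same-orbit edge never does. Therefore $\mathbb E[B_{\rm inter}]=2\,\mathbb E[B]$, where

$$B=\sum_{X\in\Phi_{\rm red}}\ \sum_{Y\in\Phi_{\rm blue}}\ell\big(\mathcal D(X,Y)\cap\mathcal V_X(\Phi_{\rm red})\cap\mathcal V_Y(\Phi_{\rm blue})\big)$$

is the total length of the red–blue edges.

By Poisson thinning, $\Phi_{\rm red}$ and $\Phi_{\rm blue}$ are independent constellations with parameters $(\lambda/2,\mu)$. By Theorem 1, each has retention probability $\sqrt{\varrho_{\rm inter}}\,\varrho_{\rm intra}$. Apply (3) to $\Phi_{\rm red}$ with $\Phi_{\rm blue}$ held fixed, and then to $\Phi_{\rm blue}$. Since $d(u,x)=d(u,y)$ on $\mathcal D(x,y)$, we obtain

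$$\mathbb E[B]=\Big(\frac{\lambda\mu}2\Big)^2\,\mathbb E\int_{\mathcal D(x,y)}\big(\varrho_{\rm inter}\,\varrho_{\rm intra}^2\big)(d(u,x))\,\ell(du),$$

where $x$ and $y$ are independent uniform points. Their distance has density $\frac12\sin\delta$, so (7) gives $\mathbb E[B]=\lambda\mu T_{\rm inter}/4$. Thus

$$2\,\mathbb E[B_{\rm inter}]=\lambda\mu\,T_{\rm inter}.\tag{10}$$

*Same-orbit edges.* Let $X,Y$ share an orbit. By (1), a third satellite on that orbit is strictly nearer than they are to a point of $\mathcal D(X,Y)$ exactly when it lies on the shorter arc between them. So only gaps between consecutive satellites contribute. We use twice the identity

$$\mathbb E[Kz^{K-1}]=\nu e^{-\nu(1-z)}\qquad\text{for }K\text{ Poisson with mean }\nu.$$

On an orbit with $M$ satellites, each is followed by a gap longer than $\omega$ with probability $(1-\omega/2\pi)^{M-1}$. The mean number of such gaps is therefore $\mu e^{-\mu\omega/2\pi}$. Hence the gap lengths of one orbit have intensity $\frac{\mu^2}{2\pi}e^{-\mu\omega/2\pi}\,d\omega$ on $(0,2\pi)$.

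Now condition on $N$ and on one orbit with its satellites, and let $X,Y$ bound a gap. A point of $\mathcal D(X,Y)$ at distance $t$ from them lies on their edge if none of the other $N-1$ orbits has a nearer satellite. By Lemma 1 and the continuity of $G$, this has probability $(1-G(t))^{N-1}$. Summing over the $N$ orbits and averaging gives the weight $\mathbb E[N(1-G(t))^{N-1}]=\lambda\varrho_{\rm inter}(t)$. By (7),

$$2\,\mathbb E[B_{\rm intra}]=2\int_0^{2\gamma_{\rm f}}\frac{\mu^2}{2\pi}e^{-\frac{\mu\omega}{2\pi}}\cdot2\int_0^{\psi(\omega/2,\gamma_{\rm f})}\lambda\varrho_{\rm inter}\big(\gamma_{\rm b}(\omega/2,s)\big)\,ds\,d\omega=\lambda\mu\,T_{\rm intra}.\tag{11}$$

Substituting (9)–(11) into (8) and using (6) proves the theorem. ∎

**Corollary 2 (Single-integral form).** *The inter-orbit term satisfies*

$$T_{\rm inter}=4\lambda\mu\int_0^{\gamma_{\rm f}}\varrho_{\rm inter}(t)\,\varrho_{\rm intra}(t)^2\sin^2t\,dt=\frac{16}{\lambda\mu}\int_0^{\gamma_{\rm f}}\frac{\varrho_{\rm inter}'(t)^2}{\varrho_{\rm inter}(t)}\,dt.$$

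*Proof.* Put $\delta=2a$. The domain of integration becomes $Q_{\gamma_{\rm f}}$, and (5) gives

$$\sin\delta\,d\delta\,ds=4\sin a\cos a\,da\,ds=4\sin^2t\,\sin\eta\,dt\,d\eta.$$

Integrating over $\eta\in[0,\pi/2]$ gives the first form. The second follows by differentiating (4). ∎

**Remark 1 (Origin of the square).** The integrand $\varrho_{\rm inter}\varrho_{\rm intra}^2$ is the square of the retention probability of a constellation with half as many orbits. Corollary 2 shows, in addition, that the mean total length of the inter-orbit edges is determined by the contact-distance distribution alone.

### C. Analysis of the Load-Aware User Rate

The rate formula of [1] rests on two modeling approximations, which we adopt unchanged.

**Assumption 1.** (i) The typical service-region area is replaced by a Gamma variable with shape $k>0$ and the same mean. (ii) Given coverage, $C(\gamma^\star)$ and $A^\star$ are independent.

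**Theorem 3 (Load-aware user rate [1, Thm. 3]).** *Let $\bar L=\lambda_{\rm u}\mathbb E^0[A_{x_0}]$. Under Assumption 1,*

$$\mathbb E[R^\star\mid\text{covered}]=W\bar C\,\frac{1-(1+\bar L/k)^{-k}}{\bar L},$$

*where*

$$\bar C=\frac{\lambda\mu}{2P_{\rm cov}^{\rm f}}\int_0^{\gamma_{\rm f}}C(\gamma)\,\varrho_{\rm inter}(\gamma)\,\varrho_{\rm intra}(\gamma)\sin\gamma\,d\gamma.$$

*Proof.* Given $\Phi$, the mean of $1/(1+N^\star)$ is $g(A^\star)$, where $g(A)=(1-e^{-\lambda_{\rm u}A})/(\lambda_{\rm u}A)$. By (ii) and (4), the mean rate is $W\bar C\,\mathbb E[g(A^\star)\mid\text{covered}]$. By isotropy, we may place the user uniformly on the sphere. Then (2) and Corollary 1 give

$$\mathbb E[g(A^\star)\mid\text{covered}]=\frac{\mathbb E\sum_X A_X\,g(A_X)}{4\pi P_{\rm cov}^{\rm f}}=\frac{1-\mathbb E^0[e^{-\lambda_{\rm u}A_{x_0}}]}{\bar L}.$$

Under (i), the last expectation is $(1+\bar L/k)^{-k}$. ∎

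The same load factor was obtained for planar Poisson networks by Yu and Kim [9].

## IV. Conclusion

We derived the mean area and perimeter of service regions in the orbit-aware Cox model from the contact distance, a fair coloring of the orbits, and a count of gaps. The coloring splits the dependent constellation into two independent ones, so the one-satellite retention probability is enough to evaluate the inter-orbit edges. That step uses only the isotropy and independence of a Poisson number of orbits. It should therefore also be useful for models with regularly spaced satellites on each orbit.
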